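\documentclass[a4paper,11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HN}{\mathscr{H}_N}

\title{A short proof of the low temperature energy bound\\
for the Coulomb gas on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
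Beltr\'an and Hardy proved that, at temperature $\cO(1/N)$, the logarithmic
energy of $N$ Coulomb particles on the sphere lies within $\cO(\log N)$ of its
minimum, in the mean and outside an exponentially unlikely event. We give a short
elementary proof of their theorem, with a better constant, which needs no
information on the geometry of the minimizers.
\end{abstract}

\section{Introduction and statement of the result}

\paragraph{Smale's 7th problem.}
Write $\S$ for the unit sphere of $\R^3$ and $\|\cdot\|$ for the Euclidean norm.
A configuration $x=(x_1,\ldots,x_N)\in\S^N$ has logarithmic energy
\[
\HN(x):=\sum_{i\neq j}\log\frac1{\|x_i-x_j\|}\ \in\R\cup\{+\infty\}.
\]
\cite{Sma00} asked for an algorithm which, in time polynomial in $N$, outputs
$x\in\S^N$ with
\begin{equation}\label{Smale}
\HN(x)-\min_{\S^N}\HN\leq c\log N,
\end{equation}
where $c$ is a universal constant.

\paragraph{Large $N$ expansion.}
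\cite{BS18} established the existence of a constant $C_{\log}$ such that
\[
\min_{\S^N}\HN=\Big(\frac12-\log2\Big)N^2-\frac12N\log N+C_{\log}N+o(N).
\]
The error term is far larger than the tolerance in \eqref{Smale}, so this expansion
cannot certify that a given configuration meets Smale's requirement.

\paragraph{Random configurations on the sphere.}
The mean energy has been computed for the zeros of elliptic polynomials by
\cite*{ABS11}, for the spherical ensemble by \cite{AZ15}, and for the Diamond
ensemble by \cite{BE20}. In each case it exceeds the minimum by a quantity of
order $N$.

\paragraph{The Coulomb gas on the sphere.}
\cite{BH19} showed that a sufficiently cold Coulomb gas does reach the precision
\eqref{Smale}. Let $\sigma$ be the uniform probability measure on $\S$. The gas at
inverse temperature $\beta$ is the random configuration with law
\[
\P_{N,\beta}(\d x):=\frac{\e^{-\beta\HN(x)}}{Z_{N,\beta}}\,\sigma^{\otimes N}(\d x),
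\qquad
Z_{N,\beta}:=\int_{\S^N}\e^{-\beta\HN(x)}\,\sigma^{\otimes N}(\d x),
\]
and $\E_\beta$ is the corresponding expectation. The weight
\begin{equation}\label{weight}
\e^{-\beta\HN(x)}=\prod_{i<j}\|x_i-x_j\|^{2\beta}
\end{equation}
is continuous on $\S^N$ and not identically zero, so $0<Z_{N,\beta}<\infty$ and
$\HN$ attains its minimum. The purpose of this note is to give a short proof of the
following statement.

\begin{theorem}\label{th:main}
Let $N\geq2$, $\beta\geq1$ and $c>0$. Then
\[
\P_{N,\beta}\Big(\HN(x)-\min_{\S^N}\HN\leq c\log N\Big)\geq1-\e^{-\kappa N},
\qquad
\kappa:=c\,\frac\beta N\log N-\log\beta-\log N,
\]
and
\[
\E_\beta\big[\HN(x)\big]-\min_{\S^N}\HN\leq\frac N\beta\big(\log\beta+\log N\big).
\]
\end{theorem}

Theorem 1.1 of \cite{BH19} is the same statement with $\log\beta+8\log N$ in place of
$\log\beta+\log N$ in both estimates, so it follows from Theorem~\ref{th:main} for
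all $N$, $\beta$ and $c$. The choice $\beta=N$, $c=3$ gives the next corollary,
which they obtained with the constants $10$ and $9$ instead of $3$ and $2$.

\begin{corollary}
For every $N\geq2$, a configuration drawn from $\P_{N,N}$ satisfies \eqref{Smale}
with $c=3$, except on an event of probability at most $\e^{-N\log N}$. Its mean
energy is at most $\min_{\S^N}\HN+2\log N$.
\end{corollary}

As in \cite{BH19}, the theorem is reduced to a lower bound on $Z_{N,\beta}$; this
reduction is reproved in Section~\ref{sec:Gibbs}. The difficulty lies in the lower
bound. Beltr\'an and Hardy obtain it by controlling $\HN$ at every point of a
product of small caps centered at a minimizer. To stay clear of the singularities of
$\HN$ they invoke the separation theorem of \cite{Dra02}. They then apply the maximum
principle, estimate the second derivative of the energy, and optimize the radius of
the caps. All four steps disappear in Section~\ref{sec:proof}, where we average the
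weight \eqref{weight} over circles, one particle at a time. On a circle this weight
is a power of the modulus of a polynomial, so Jensen's inequality bounds its average
from below, and collisions cause no trouble.

The ingredients are classical. Comparing the maximum of a Vandermonde determinant
with its integral, through a Bernstein--Markov inequality in each variable, is a
standard device of pluripotential theory; see \cite{BL10}, \cite{BB10} and, for
$\beta$-ensembles, \cite{DN18}. The one-variable inequality we use,
Proposition~\ref{pr:key}, is the familiar pointwise bound for weighted polynomials.
It is the $L^\infty$ endpoint of the norm inequalities for $SU(2)$ coherent states
studied by \cite{Bod04} and \cite{Fra23}, and a planar version is applied to the low
temperature gas in \cite[Lemma 2.1]{AR23}. Averaging particles over circles also
underlies the isotropic averaging method of \cite{Tho24}. Our contribution is the
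observation that this inequality, with its exact constant, yields the whole of
Theorem~\ref{th:main}. None of the works just cited is needed to follow the proof.

\section{Concentration from the partition function}
\label{sec:Gibbs}

The following lemma combines Lemmas 2.1 and 2.2 of \cite{BH19}. We read both
estimates off a single exponential moment.

\begin{lemma}\label{le:Gibbs}
Suppose that $\e^{-\beta\min\HN}\leq\e^{C}Z_{N,\beta}$ for some $C\in\R$, and set
$X:=\HN(x)-\min\HN\geq0$. Then, for all $\delta>0$,
\[
\P_{N,\beta}(X>\delta)\leq\e^{C-\beta\delta}
\qquad\text{and}\qquad
\E_\beta[X]\leq C/\beta .
\]
\end{lemma}

\begin{proof}
Since $\HN$ is finite almost everywhere and $\sigma^{\otimes N}$ has mass one,
\[
\E_\beta\big[\e^{\beta X}\big]=\frac{\e^{-\beta\min\HN}}{Z_{N,\beta}}\leq\e^{C}.
\]
The first estimate is now Markov's inequality, and the second is Jensen's.
\end{proof}

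\section{Proof of Theorem \ref{th:main}}
\label{sec:proof}

Everything rests on an inequality for a single particle.

\begin{proposition}\label{pr:key}
Let $\beta\geq1$ and let $p,q_1,\ldots,q_n$ be any points of $\S$, not necessarily
distinct. Then
\[
\prod_{j=1}^n\|p-q_j\|^{2\beta}\leq(1+\beta n)\int_\S\,\prod_{j=1}^n\|y-q_j\|^{2\beta}\,\sigma(\d y).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
When all variables but $x_k$ are frozen, the weight \eqref{weight} is a non-negative
multiple of $\prod_{j\neq k}\|x_k-x_j\|^{2\beta}$. Proposition~\ref{pr:key} therefore
applies to each variable, with constant $1+\beta(N-1)\leq\beta N$. Starting from a
minimizer $x^*$ and treating the $N$ variables in turn, we get
\[
\e^{-\beta\HN(x^*)}
\leq\beta N\int_\S\e^{-\beta\HN(x_1,x_2^*,\ldots,x_N^*)}\,\sigma(\d x_1)
\leq\cdots\leq(\beta N)^N Z_{N,\beta}.
\]
Lemma~\ref{le:Gibbs} with $C=N(\log\beta+\log N)$ and $\delta=c\log N$ gives the
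theorem, because $C-\beta\delta=-\kappa N$.
\end{proof}

It remains to prove the proposition.

\begin{proof}[Proof of Proposition \ref{pr:key}]
Identify $\R^3$ with $\C\times\R$, rotate $p$ to the north pole, and describe the
sphere by height and longitude:
\[
y(t,\theta):=\big(2\sqrt{t(1-t)}\,\e^{\ii\theta},\;2t-1\big),
\qquad t\in[0,1],\quad\theta\in[0,2\pi].
\]
Thus $p$ corresponds to $t=1$, and $\sigma$ becomes $\d t\,\d\theta/2\pi$ by
Archimedes' theorem. Distances are given by
\[
\|y(t,\theta)-y(s,\varphi)\|
=2\,\Big|\sqrt{t(1-s)}\,\e^{\ii\varphi}-\sqrt{s(1-t)}\,\e^{\ii\theta}\Big|,
\]
since both sides have square $4(t+s-2ts)-8\sqrt{ts(1-t)(1-s)}\cos(\theta-\varphi)$.
Hence there are $a_j,b_j\in\C$, depending only on $q_j$, such that
\[
\|y(t,\theta)-q_j\|=\big|a_j\sqrt t+b_j\sqrt{1-t}\,\e^{\ii\theta}\big|,
\]
and $t=1$ shows that $|a_j|=\|p-q_j\|$. For fixed $t$, the product
$Q_t(\theta):=\prod_{j}\big(a_j\sqrt t+b_j\sqrt{1-t}\,\e^{\ii\theta}\big)$ is a
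polynomial in $\e^{\ii\theta}$, so its mean over $\theta$ is its constant term
$t^{n/2}\prod_ja_j$. As $w\mapsto|w|^{2\beta}$ is convex on $\C$, Jensen's inequality
gives
\[
\int_0^{2\pi}\prod_{j=1}^n\|y(t,\theta)-q_j\|^{2\beta}\,\frac{\d\theta}{2\pi}
\;\geq\;\bigg|\int_0^{2\pi}Q_t(\theta)\,\frac{\d\theta}{2\pi}\bigg|^{2\beta}
=\;t^{\beta n}\prod_{j=1}^n\|p-q_j\|^{2\beta}.
\]
Integrating over $t\in[0,1]$ finishes the proof, since
$\int_0^1t^{\beta n}\,\d t=1/(1+\beta n)$.
\end{proof}

\end{document}
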